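\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Improved power concavity for the Lane--Emden equation \\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For subcritical $p>1$, the equation $-\Delta u=u^p$ in a smooth, uniformly convex domain is known to have a positive Dirichlet solution for which $u^{-(p-1)/2}$ is convex. We show that this exponent is not optimal: on any bounded convex domain, $u^{-(p-1)/3}$ is strictly convex for every such solution. The factor $1/3$ cannot be lowered below $1/4$. We also prove a Hessian bound that depends on neither the domain nor the dimension, and that has no analog for $p=1$. As an application of the method, we find solutions with convex level sets for nonlinearities involving two superlinear powers.
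\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded convex domain, $n\ge 2$ and $p>1$. The Lane--Emden problem asks for $u\in C^2(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p,\quad u>0\quad & x\in\Omega\\
u=0 & x\in\partial\Omega.
\end{cases}
\end{equation}
Solutions exist when $p<p^*$, where $p^*:=\frac{n+2}{n-2}$ for $n\ge3$ and $p^*:=\infty$ for $n=2$. If $u^{-\theta}$ is convex for some $\theta>0$, then the superlevel sets of $u$ are convex. The smaller $\theta$ is, the stronger this property becomes. The value that appears in the literature is $\theta=(p-1)/2$.

\begin{defn*}
A solution $u$ of \eqref{LE} is {\it power concave} if $u^{-(p-1)/2}$ is convex in $\Omega$.
\end{defn*}

The exponent $(1-p)/2$ is dictated by the scaling of the equation, and it continues a classical scale. The function $u^{(1-p)/2}$ is concave for $0\le p<1$ \cite{ML,Ken}, the exponent cannot be improved for $p=0$ \cite{Ken}, and the first Dirichlet eigenfunction is log-concave \cite{BL}.

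This paper addresses two questions about the range $p>1$. The first is whether $(1-p)/2$ is still the best exponent. The second is whether the concavity must degenerate when $\Omega$ becomes long and thin, as it does for the first eigenfunction of a rectangle and for the torsion function \cite{St}. The answer to both is no.

\begin{thm}\label{mainThm}
Let $\Omega\subset\R^n$ be a bounded convex domain and $p>1$.

$(i)$ If $u$ is a power concave solution of \eqref{LE}, then
$$
D^2\big(u^{-(p-1)/3}\big)>0\quad\text{in }\Omega.
$$

$(ii)$ If $p<p^*$, then \eqref{LE} has a power concave solution.
\end{thm}

\begin{thm}\label{HessThm}
Let $\Omega\subset\R^n$ be a bounded convex domain and $p>1$. Each power concave solution of \eqref{LE} satisfies
\begin{equation}\label{HessIneq}
D^2u-\frac{2p+3}{5}\,\frac{Du\otimes Du}{u}\le-\frac{p-1}{60(p+1)}\,u^p\,I_n\quad\text{in }\Omega.
\end{equation}
\end{thm}

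\noindent In particular, the peak of $u$ is round and $u$ is localized near it, whatever the shape of $\Omega$.

\begin{cor}\label{PeakCor}
Let $u$ be as in Theorem \ref{HessThm}, with maximum $M=u(x_0)$. Then
$$
\frac{p-1}{60(p+1)}M^pI_n\le -D^2u(x_0)\le M^pI_n
$$
and
\begin{equation}\label{Decay}
u(x)\le M\left(1+\frac{(p-1)^2}{150(p+1)}M^{p-1}|x-x_0|^2\right)^{-\frac{5}{4(p-1)}},\quad x\in\Omega.
\end{equation}
\end{cor}

Our results sharpen work of Lin and of Lee and V\'azquez. Lin \cite{Lin} proved that least energy solutions in convex planar domains are power concave. Lee and V\'azquez \cite{LV} used the fast diffusion flow to prove the following statement in every dimension.
\begin{equation}\label{LVthm}
\parbox{.85\textwidth}{\it If $\Omega$ is bounded, smooth and uniformly convex and $1<p<p^*$, then \eqref{LE} has a power concave solution.}
\end{equation}
Gallo, Mosconi and Squassina \cite{GMS} reached the same exponent by a degree argument for the equation $-\Delta u=\sigma(u^p-u)$. Very recently, Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} (for smooth domains) and Bartolucci, Cosentino, Dutta and Thizy \cite[Theorem 1.1 and Corollary 1.4]{BCDT} showed that in a bounded convex planar domain \eqref{LE} has exactly one solution, and that it is power concave. So for $n=2$, Theorems \ref{mainThm} and \ref{HessThm} apply to the unique solution for every $p>1$. We know of no earlier improvement of the exponent for $p>1$. For $p=1$, refinements of log-concavity with domain dependent constants can be found in \cite{CrFr}.

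Two matters are left open. The best factor in Theorem \ref{mainThm}$(i)$ lies in $[1/4,1/3]$, and we do not determine it. Also, for $n\ge3$ we do not prove that every solution is power concave, or that solutions are unique.

In Section \ref{Prelim}, we observe that a whole interval of exponents is compatible with the concavity maximum principle, and we prove Theorem \ref{mainThm}$(i)$. In Section \ref{HessSec}, we use an exponent in the interior of this interval to prove Theorem \ref{HessThm}. We deduce Theorem \ref{mainThm}$(ii)$ in Section \ref{ExistSec}. Section \ref{ExSec} contains examples that limit further improvement, and Section \ref{TwoPowers} treats nonlinearities with two powers.

\section{Properties of power concave solutions}\label{Prelim}
It will be useful to allow a general nonlinearity $f\in C^\infty((0,\infty))$. Consider
\begin{equation}\label{Gen}
\begin{cases}
-\Delta u=f(u),\quad u>0\quad & x\in\Omega\\
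u=0 & x\in\partial\Omega
\end{cases}
\end{equation}
for $u\in C^2(\Omega)\cap C(\overline\Omega)$. Such a function is smooth in $\Omega$. Fix $\theta>0$ and put $a:=1+1/\theta$. For any positive $C^2$ function $U$, the function $W=U^{-\theta}$ satisfies
\begin{equation}\label{Change}
W^2\Delta W-aW|DW|^2=-\theta W^{3+1/\theta}\Delta U.
\end{equation}
Thus, if $u$ solves \eqref{Gen}, then $w=u^{-\theta}$ tends to $+\infty$ at $\partial\Omega$ and solves
\begin{equation}\label{wEq}
w^2\Delta w=aw|Dw|^2+g(w),\qquad g(t):=\theta\,t^{3+1/\theta}f(t^{-1/\theta}).
\end{equation}

\begin{defn}
The pair $(f,\theta)$ is {\it admissible} if $g$ is concave on $(0,\infty)$.
\end{defn}

\begin{ex}\label{PowerEx}
If $f(t)=t^p$, then $g(t)=\theta t^{3-(p-1)/\theta}$. Hence $(f,\theta)$ is admissible exactly when
$$
\frac{p-1}{3}\le\theta\le\frac{p-1}{2}.
$$
The classical exponent is the endpoint at which $g$ is linear. If $f(t)=-t$, then $g(t)=-\theta t^3$, and every $\theta$ is admissible. For fixed $\theta$, admissibility is preserved under nonnegative linear combinations of nonlinearities.
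\end{ex}

Problem \eqref{LE} has no comparison principle, so the usual concavity maximum principles do not apply to it directly. Instead, we use a continuity argument in the manner of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}, with $\theta$ as the parameter.

We need the constant rank theorem of Bian and Guan \cite[Theorem 1.1]{BG}, in the following form. Let $F(A,\xi,t)$ be smooth and elliptic in the symmetric matrix $A$. Assume that for each $\xi$ the map $(A,t)\mapsto F(A^{-1},\xi,t)$ is locally convex on the set where $A>0$. Then the Hessian of a smooth convex solution of $F(D^2w,Dw,w)=0$ in a domain has constant rank.

\begin{lem}\label{StrictLem}
Suppose $(f,\theta)$ is admissible, $u$ solves \eqref{Gen}, and $w=u^{-\theta}$ is convex. Then $D^2w>0$ in $\Omega$.
\end{lem}
\begin{proof}
Take $F(A,\xi,t)=t^2\tr A-at|\xi|^2-g(t)$ for $t>0$. The function
$$
t^2\tr A^{-1}=\sum_{i=1}^nA^{-1}(te_i)\cdot(te_i)
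$$
is jointly convex in $(A,t)$, and $-g$ is convex. So $D^2w$ has constant rank. Since $w$ blows up at $\partial\Omega$, the function $w-|x|^2$ has an interior minimum. There $D^2w\ge2I_n$, so the rank is $n$.
\end{proof}

The next lemma shows that convexity is an open condition, and it requires no regularity of $\partial\Omega$. We compare $u$ with the function obtained by taking the Minkowski average of the epigraph of $w$ with itself; this device goes back to \cite{Bor,Kor,Ken,ALL}. We combine it with the maximum principle for sets of small measure \cite{BN}.

\begin{lem}\label{OpenLem}
For $j\in\mathbb N$, let $(f_j,\theta_j)$ be admissible and let $u_j$ solve \eqref{Gen} with $f=f_j$. Suppose that $\theta_j\to\theta>0$, and that $u_j\to u>0$ uniformly in $\Omega$ and in $C^2_{\rm loc}(\Omega)$. Suppose also that the $f_j$ have a common Lipschitz constant $\Lambda>0$ on $(0,\sup_j\|u_j\|_\infty]$. If $D^2(u^{-\theta})>0$ in $\Omega$, then $w_j:=u_j^{-\theta_j}$ is convex for all large $j$.
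\end{lem}
\begin{proof}
1. Let $B$ be a ball containing $\overline\Omega$. Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $\partial\Omega$. Let $\psi$ solve $-\Delta\psi=\chi$ in $B$ with $\psi=0$ on $\partial B$. If the support of $\chi$ has small enough measure, then $0\le\psi\le1/(3\Lambda)$. With $\varphi:=1+3\Lambda\psi$, we obtain a compact set $K\subset\Omega$ such that
\begin{equation}\label{Phi}
1\le\varphi\le2\ \text{ in }\overline\Omega,\qquad-\Delta\varphi>\Lambda\varphi\ \text{ in }\Omega\setminus K.
\end{equation}

2. We claim that for large $j$
\begin{equation}\label{Tangent}
w_j(x)\ge w_j(z)+Dw_j(z)\cdot(x-z),\quad x\in\Omega,\ z\in K.
\end{equation}
The right hand side is bounded by a constant $C$ independent of $j$, $x$ and $z$. Since $u_j\to u$ uniformly and $u$ vanishes at $\partial\Omega$, there is a compact convex set $K'$ with $K\subset K'\subset\Omega$ such that $w_j>C$ in $\Omega\setminus K'$ for large $j$. On $K'$ we have $D^2w_j>0$ for large $j$. These two facts give \eqref{Tangent}.

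3. Fix such a $j$ and drop it from the notation. For $s,t>0$, set
$$
\mathcal M(s,t):=\left(\frac{s^{-\theta}+t^{-\theta}}{2}\right)^{-1/\theta},
$$
and extend $\mathcal M$ continuously by $0$ when $st=0$. If $w$ is not convex, the continuous function
$$
\frac{\mathcal M(u(x),u(y))-u\left(\frac{x+y}{2}\right)}{\varphi\left(\frac{x+y}{2}\right)},\quad x,y\in\overline\Omega,
$$
has a positive maximum $\delta$, attained at some pair $(x_1,x_2)$. Both points belong to $\Omega$, as otherwise $\mathcal M$ would vanish. By \eqref{Tangent}, their midpoint $z$ belongs to $\Omega\setminus K$. Varying $x_1$ and $x_2$ with $z$ fixed gives $Dw(x_1)=Dw(x_2)=:\xi$.

4. Put $\overline w:=\frac12(w(x_1)+w(x_2))$ and $s_i:=w(x_i)/\overline w$, so that $s_1+s_2=2$. For small $h\in\R^n$, define
$$
W(h):=\frac{w(x_1+s_1h)+w(x_2+s_2h)}{2},\qquad U:=W^{-1/\theta}.
$$
Then $W(0)=\overline w$ and $DW(0)=\xi$. By \eqref{wEq} and the concavity of $g$, at $h=0$ we have
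$$
W^2\Delta W=\frac12\sum_{i=1}^2w(x_i)^2\Delta w(x_i)=a\overline w|\xi|^2+\frac12\sum_{i=1}^2g(w(x_i))\le aW|DW|^2+g(W).
$$
In view of \eqref{Change}, this says $-\Delta U(0)\le f(U(0))$.

The function $U(h)-u(z+h)-\delta\varphi(z+h)$ has a local maximum equal to $0$ at $h=0$. Also $U(0)\le\|u\|_\infty$. Therefore
$$
-\delta\Delta\varphi(z)\le-\Delta U(0)+\Delta u(z)\le f(U(0))-f(u(z))\le\Lambda\delta\varphi(z).
$$
This contradicts \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}$(i)$]
Let $\Theta$ be the set of $\theta\in[\frac{p-1}{3},\frac{p-1}{2}]$ for which $u^{-\theta}$ is convex. It is closed and contains the right endpoint. By Example \ref{PowerEx} and Lemma \ref{StrictLem}, $D^2(u^{-\theta})>0$ for each $\theta\in\Theta$. Lemma \ref{OpenLem}, applied with $u_j=u$ and $f_j(t)=t^p$, then shows that $\Theta$ is relatively open. Hence $\Theta$ is the whole interval.
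\end{proof}

\section{A uniform Hessian bound}\label{HessSec}
In this section, $u$ is a power concave solution of \eqref{LE}. The scaling $u\mapsto r^{2/(p-1)}u(r\,\cdot)$ preserves \eqref{LE}, \eqref{HessIneq} and \eqref{Decay}. We may therefore assume that $\max u=u(x_0)=1$. Set
$$
\theta:=\frac{2(p-1)}{5},\qquad a:=1+\frac1\theta,\qquad w:=u^{-\theta}\ge1.
$$
We have just proved that $D^2w>0$. For this exponent, $g(t)=\theta\sqrt t$ is strictly concave, which is what we will exploit. We write \eqref{wEq} as
$$
\Delta w=X+Y,\qquad X:=\frac{a|Dw|^2}{w},\qquad Y:=\theta w^{-3/2},
$$
and note that $g'(w)=wY/2$ and $g''(w)=-Y/4$.

We first record what happens where a lower bound for $D^2w$ is attained. The computation uses the tensor maximum principle with a varying test vector, as in \cite{And}.

\begin{lem}\label{TouchLem}
Let $\mu\in C^2([1,\infty))$, and suppose that $D^2w\ge\mu(w)I_n$ in $\Omega$. Suppose that at some $x_1\in\Omega$ there is a unit vector $e$ with $D^2w\,e=\mu(w)e$. Then at $x_1$
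\begin{equation}\label{Touch}
0\le-\mu\Big(X+\frac32Y\Big)+2a\mu^2+w\mu'(X-Y)-w\mu''|Dw|^2+\frac{w_e^2}{w}\Big(4a\mu-4w\mu'-\frac Y4\Big),
\end{equation}
where $\mu$ and its derivatives are evaluated at $w(x_1)$.
\end{lem}
\begin{proof}
Set $Q:=D^2w-\mu(w)I_n\ge0$. Since $D^2w>0$, we have $\mu>0$ at $x_1$, and so $\tr Q\le\Delta w$ there. As $Qe\cdot e$ is minimized at $x_1$,
\begin{equation}\label{FirstOrder}
Dw_{ee}=\mu'Dw\quad\text{at }x_1.
\end{equation}

Now put $\sigma:=w_e(x_1)/w(x_1)$ and $\zeta(x):=e+\sigma(x-x_1)$. The function $Q\zeta\cdot\zeta$ is nonnegative and vanishes at $x_1$. Its Laplacian at $x_1$ is therefore nonnegative:
$$
0\le(\Delta w)_{ee}-\Delta(\mu(w))+4\sigma\big((\Delta w)_e-\mu'w_e\big)+2\sigma^2\tr Q.
$$
Multiplying by $w^2$ and using $\tr Q\le\Delta w$ and $w_{ee}=\mu$, we get
\begin{equation}\label{SecondOrder}
0\le(w^2\Delta w)_{ee}-2w\mu\Delta w-w^2\big(\mu'\Delta w+\mu''|Dw|^2\big)-4w\mu'w_e^2.
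\end{equation}
Next we differentiate \eqref{wEq} twice, using $Dw_e=\mu e$ and \eqref{FirstOrder}. This gives
$$
(w^2\Delta w)_{ee}=a\big(\mu|Dw|^2+4\mu w_e^2+2w\mu^2+2w\mu'|Dw|^2\big)+\frac{wY}{2}\mu-\frac Y4w_e^2.
$$
To obtain \eqref{Touch}, substitute this in \eqref{SecondOrder}, use $a|Dw|^2=wX$ and $\Delta w=X+Y$, and divide by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HessThm}]
1. For $t\ge1$, define
$$
m(t):=\frac{\theta}{40a}\,t^{-3/2}\Big(1-\frac{1}{10t}\Big).
$$
This function is positive, decreasing and convex, and it tends to $0$ at infinity. Evaluated at $w$, it satisfies
\begin{equation}\label{mFacts}
m\le\frac{Y}{40a},\qquad m\le-wm'\le\frac{3Y}{80a},\qquad-wm'=\frac32m-\frac{Y}{400aw}.
\end{equation}
We will show that $D^2w\ge m(w)I_n$.

By convexity, $|Dw|\ge(w-1)/\operatorname{diam}\Omega$. It follows that $w$ is bounded on the set $\{X<Y\}$. So all sufficiently small $\eta\in(0,m(1))$ satisfy
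\begin{equation}\label{EtaSmall}
\frac32\eta<\frac{Y}{800aw}\quad\text{on }\{X<Y\}.
\end{equation}
Fix such an $\eta$. The set $\{m(w)\ge\eta\}$ is compact in $\Omega$, and $D^2w>0$. Hence there is a largest $\tau>0$ such that
$$
D^2w\ge\mu(w)I_n\quad\text{in }\Omega,\qquad\mu:=\tau(m-\eta).
$$
For this $\tau$, there are $x_1$ and $e$ as in Lemma \ref{TouchLem}, and $\mu>0$ at $x_1$. We claim that $\tau>1$.

2. Suppose that $\tau\le1$. By \eqref{mFacts} and $a>1$,
$$
4a\mu-4w\mu'\le\frac{Y}{10}+\frac{3Y}{20}=\frac Y4.
$$
Since $\mu''\ge0$ as well, the last two terms in \eqref{Touch} are nonpositive. Thus at $x_1$
\begin{equation}\label{Reduced}
0\le-\mu\Big(X+\frac32Y\Big)+2a\mu^2+w\mu'(X-Y).
\end{equation}
If $X\ge Y$ at $x_1$, the right hand side is negative, because $\mu>0$, $2a\mu\le Y/20$ and $\mu'<0$. So $X<Y$ at $x_1$.

3. Let $\omega(r)$ be the value of $w$ at distance $r$ from $x_0$ along the segment from $x_0$ to $x_1$. This function is nondecreasing, with $\omega(0)=1$ and $\omega'(0)=0$. As $\mu$ is decreasing, $\omega''\ge\mu(w(x_1))$ on the segment. Multiplying by $\omega'$ and integrating gives $|Dw|^2\ge2\mu\,(w-1)$ at $x_1$. That is,
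$$
X\ge2a\mu\Big(1-\frac1w\Big).
$$
This also holds if $x_1=x_0$. By \eqref{mFacts} we have $\mu-w\mu'\ge2\mu$, and so
$$
-X(\mu-w\mu')+2a\mu^2\le2a\mu^2\Big(\frac2w-1\Big)\le\frac{2a\mu^2}{w}\le\frac{\tau Y^2}{800aw}.
$$
The remaining terms of \eqref{Reduced} add up to
$$
Y\Big(-w\mu'-\frac32\mu\Big)=\tau Y\Big(\frac32\eta-\frac{Y}{400aw}\Big).
$$
Consequently,
$$
0\le\tau Y\Big(\frac32\eta-\frac{Y}{800aw}\Big),
$$
which contradicts \eqref{EtaSmall}. This proves that $\tau>1$.

4. It follows that $D^2w\ge(m(w)-\eta)I_n$ in $\Omega$. We let $\eta\to0^+$ and use
$$
\frac1a=\frac{2(p-1)}{2p+3}\ge\frac{4(p-1)}{5(p+1)}
$$
to find
\begin{equation}\label{wBound}
D^2w\ge\frac{9Y}{400a}I_n\ge\frac{p-1}{60(p+1)}\,YI_n.
\end{equation}
Finally,
$$
D^2w=\theta u^{-\theta-1}\Big(-D^2u+(1+\theta)\frac{Du\otimes Du}{u}\Big),\qquad Y=\theta u^{-\theta-1}u^p,
$$
and $1+\theta=(2p+3)/5$. So \eqref{wBound} is \eqref{HessIneq}.
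\end{proof}

\begin{proof}[Proof of Corollary \ref{PeakCor}]
The lower bound for $-D^2u(x_0)$ is \eqref{HessIneq} at $x_0$. The upper bound holds because this matrix is positive and has trace $M^p$.

For the decay estimate, take $M=1$ and put $c:=\frac{(p-1)^2}{150(p+1)}$. Along any ray from $x_0$, \eqref{wBound} gives $\omega''\ge c\,\omega^{-3/2}\ge c\,\omega^{-3}$. Hence $(\omega')^2\ge c(1-\omega^{-2})$, which means that $(\sqrt{\omega^2-1})'\ge\sqrt c$ for $r>0$. Therefore $w^2\ge1+c|x-x_0|^2$, and this is \eqref{Decay}.
\end{proof}

\section{General convex domains}\label{ExistSec}
We now extend \eqref{LVthm} to all bounded convex domains. The estimate \eqref{Decay} leads to a bound for $\max u$ in which the domain enters only through its inradius $r_\Omega$.

\begin{prop}\label{SupProp}
Let $1<p<p^*$. There is a constant $C(n,p)$ such that
$$
r_\Omega^2\,\|u\|_\infty^{p-1}\le C(n,p)
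$$
for every smooth bounded convex $\Omega$ and every power concave solution $u$ of \eqref{LE}.
\end{prop}
\begin{proof}
1. By scaling and translating, we may assume that $\max u=u(0)=1$. All constants below depend only on $n$ and $p$. Put
$$
E:=\int_\Omega u^{p+1}dx=\int_\Omega|Du|^2dx,\qquad N:=\frac{2(p+1)}{p-1}.
$$
The condition $p<p^*$ says that $N>n$. By \eqref{Decay}, $u\le C(1+|x|)^{-2/(p-1)}$. Thus both $u^{p+1}$ and $(1+|x|)^{-2}u^2$ are at most $C(1+|x|)^{-N}$, and in particular $E\le C$.

Let $\chi$ be a cutoff that vanishes in $B_{R/2}$, equals $1$ outside $B_R$, and satisfies $|D\chi|\le4/R$. Testing the equation with $\chi^2u$ gives
\begin{equation}\label{Tail}
\int_{\Omega\setminus B_R}\big(|Du|^2+u^{p+1}\big)dx\le CR^{n-N},\quad R\ge1.
\end{equation}
If $u$ is extended by zero, then $u+|x|^2/(2n)$ is subharmonic in $\R^n$. So the average of $u$ over $B_1$ is at least $1/2$, and $E\ge c>0$.

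2. For a smooth vector field $V$, the Rellich--Pohozaev identity reads
\begin{equation}\label{Rellich}
\frac12\int_{\partial\Omega}|Du|^2\,V\cdot\nu\,dS=\int_\Omega\left(DV\,Du\cdot Du+\Big(\frac{u^{p+1}}{p+1}-\frac{|Du|^2}{2}\Big)\operatorname{div}V\right)dx.
\end{equation}
When $DV=I_n$, the right hand side equals $\beta E$, where $\beta:=\frac{n}{p+1}-\frac{n-2}{2}>0$. Take $V=x-y$, with $y$ the center of a largest ball in $\Omega$. Convexity gives $V\cdot\nu\ge r_\Omega$, and so
\begin{equation}\label{FluxUpper}
\frac{r_\Omega}{2}\int_{\partial\Omega}|Du|^2dS\le\beta E.
\end{equation}

Next take $V=x(1+|x|^2/L^2)^{-1/2}$. Then $|V|\le L$ and $|DV-I_n|\le C\min\{1,|x|^2/L^2\}$. By \eqref{Tail}, the right hand side of \eqref{Rellich} is at least
$$
\beta E-CR^2L^{-2}-CR^{n-N}.
$$
Since $E\ge c$, we can choose $R$ and then $L$, depending only on $n$ and $p$, so that this is at least $\beta E/2$. Hence $\beta E\le L\int_{\partial\Omega}|Du|^2dS$. Comparing with \eqref{FluxUpper}, we conclude that $r_\Omega\le2L$.
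\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}$(ii)$]
Choose smooth, uniformly convex domains $\Omega_j$ increasing to $\Omega$. By \eqref{LVthm}, each $\Omega_j$ carries a power concave solution $u_j$. The maxima $M_j$ are bounded above by Proposition \ref{SupProp}. Testing the equation with $u_j$ gives $M_j^{p-1}\ge\lambda_1(\Omega_j)\ge\lambda_1(\Omega)>0$, where $\lambda_1$ is the first Dirichlet eigenvalue.

Let $\ell$ be the distance to a supporting hyperplane of $\Omega$. By comparison, $u_j\le M_j^p\,\ell\,(\operatorname{diam}\Omega-\ell/2)$. It follows that $u_j\le C\operatorname{dist}(\cdot,\partial\Omega)$, and so the maximum points of $u_j$ stay in a compact subset of $\Omega$.

By interior estimates, a subsequence converges in $C^2_{\rm loc}(\Omega)$ to a nonzero function $u\ge0$ that satisfies $-\Delta u=u^p$ and vanishes continuously on $\partial\Omega$. The strong maximum principle gives $u>0$, and $u^{-(p-1)/2}$ is convex as a limit of convex functions.
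\end{proof}

\section{Limits to improvement}\label{ExSec}
The following examples show how much room is left in Theorems \ref{mainThm} and \ref{HessThm}. Recall that for $p<p^*$, problem \eqref{LE} in a ball has exactly one solution, which is radial \cite{GNN}. By \eqref{LVthm}, this solution is power concave.

\begin{ex}
In no dimension can the factor $1/3$ be replaced by a constant $0<c<1/4$. Let $U_p$ be the radial solution with $U_p(0)=1$, on the ball of the corresponding radius. We use continuous dependence for the radial ODE.

If $n\ge3$ and $p\uparrow p^*$, then $U_p\to\big(1+\frac{|x|^2}{n(n-2)}\big)^{-(n-2)/2}$ locally uniformly in $\R^n$. Hence
$$
U_p^{-c(p-1)}\to\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{2c}.
$$
If $n=2$ and $p\to\infty$, then $p\,(U_p(x/\sqrt p)-1)\to-2\log(1+|x|^2/8)$ locally uniformly. Hence
$$
U_p(x/\sqrt p)^{-c(p-1)}\to\Big(1+\frac{|x|^2}{8}\Big)^{2c}.
$$
Neither limit is convex when $0<c<1/4$. So $U_p^{-c(p-1)}$ is not convex for $p$ close enough to $p^*$.
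\end{ex}

\begin{ex}
Among constants that do not depend on the dimension, the one on the right of \eqref{HessIneq} is optimal up to the factor $60$, for every $p>1$. Let $n$ be the largest integer smaller than $N=2(p+1)/(p-1)$. Then $n\ge2$, $p<p^*$ and $n>N/2$. The solution in a ball of $\R^n$ centered at the origin satisfies
$$
-D^2u(0)=\frac1n\,u(0)^pI_n<\frac{p-1}{p+1}\,u(0)^pI_n.
$$
\end{ex}

\begin{ex}
There is no bound of this type in the linear case. The first eigenfunction of the rectangle $(-\frac{\pi L}{2},\frac{\pi L}{2})\times(-\frac\pi2,\frac\pi2)$ is $u=\cos(x_1/L)\cos x_2$. At its maximum point,
$$
\frac{u_{x_1x_1}}{\Delta u}=\frac{1}{1+L^2},
$$
which tends to $0$ as $L\to\infty$. For $p>1$, Corollary \ref{PeakCor} bounds the same ratio below independently of $L$.
\end{ex}

\section{Nonlinearities with two powers}\label{TwoPowers}
Since the admissible exponents form an interval, two different powers can share one. This lets us treat their sum. The proof follows a connected branch of solutions, as is done for a single superlinear power in \cite{GMS}.

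\begin{prop}\label{TwoProp}
Let $\Omega\subset\R^n$ be bounded, smooth and uniformly convex. Suppose that
$$
1<p<p^*,\qquad\frac{2p+1}{3}\le q<p,\qquad\kappa\ge0,\qquad\lambda\ge0.
$$
Then the problem
$$
\begin{cases}
-\Delta u+\lambda u=u^p+\kappa u^q,\quad u>0\quad & x\in\Omega\\
u=0 & x\in\partial\Omega
\end{cases}
$$
has a solution with $D^2\big(u^{-(p-1)/3}\big)>0$ in $\Omega$. In particular, this solution has convex superlevel sets and exactly one critical point.
\end{prop}
\begin{proof}
1. On a smooth bounded domain, \eqref{LE} has exactly one solution when the exponent is close enough to $1$; see \cite{Lin,DGP,Dan}. Fix such an exponent $p_0\in(1,p)$. Define
$$
p_s:=p_0+\min\{s,1\}(p-p_0),\qquad\theta_s:=\frac{p_s-1}{3},\qquad f_s(t):=t^{p_s}+(s-1)_+(\kappa t^q-\lambda t)
$$
for $s\in[0,2]$. The hypothesis on $q$ gives $\frac{q-1}{3}\le\frac{p-1}{3}\le\frac{q-1}{2}$. By Example \ref{PowerEx}, every pair $(f_s,\theta_s)$ is admissible.

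2. The leading exponents $p_s$ range over a compact subset of $(1,p^*)$. So the blow-up argument of Gidas and Spruck \cite{GS} bounds all solutions of \eqref{Gen} with $f=f_s$, uniformly in $s$. Their maxima are also bounded away from zero, since $\lambda_1(\Omega)\le\sup_\Omega f_s(u)/u$. These solutions are the nonzero fixed points of the compact maps
$$
T_su:=(-\Delta+\lambda)^{-1}\big(f_s(u)+\lambda u\big)
$$
on the cone of nonnegative continuous functions that vanish on $\partial\Omega$.

For small $\epsilon$ and large $R$, the fixed point index of $T_0$ on $\{\epsilon<\|u\|_\infty<R\}$ is $-1$. For $\lambda=0$ this is the computation in \cite{dFLN}, and changing $\lambda$ does not change the fixed points of $T_0$. By the Leray--Schauder continuation theorem, there is a connected set $\mathcal C\subset[0,2]\times C(\overline\Omega)$ of solution pairs $(s,u)$ that meets both $\{s=0\}$ and $\{s=2\}$.

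3. Let $\mathcal C'$ be the set of pairs in $\mathcal C$ for which $u^{-\theta_s}$ is convex. It is closed in $\mathcal C$. By interior estimates, uniform convergence of solutions implies convergence in $C^2_{\rm loc}(\Omega)$. So Lemmas \ref{StrictLem} and \ref{OpenLem} show that $\mathcal C'$ is also open in $\mathcal C$.

The only solution at $s=0$ is power concave by \eqref{LVthm}, so it belongs to $\mathcal C'$ by Theorem \ref{mainThm}$(i)$. Therefore $\mathcal C'=\mathcal C$. We conclude by applying Lemma \ref{StrictLem} to a pair in $\mathcal C$ with $s=2$.
\end{proof}

\end{document}
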